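# Descriptive complexity of work for picture languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandjean, Olive and Richard proved that existential second-order logic with $d+1$ variables captures linear time on nondeterministic $d$-dimensional cellular automata. We show that the resource measured by this logic is *work*, the number of state changes, regardless of time and space.

- Their theorem remains true when the automaton, after its linear-time phase, may make $n^{d+1}/\log^{4(d+1)}n$ further state changes, with no limit on time or space. The exponent $d+1$ is optimal.
- Up to polylogarithmic factors, the same logic on padded pictures characterizes cellular time $T$, cellular work $T^{d+1}$ and one-head Turing time $T^{d+1}$, for every $T(n)\ge n$.

We also prove that each additional variable increases expressive power, both on pictures and for first-order spectra.

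*Keywords:* picture languages, cellular automata, state changes, Turing machines, existential second-order logic, variable hierarchy.

## Introduction

Fagin's theorem identifies NP with existential second-order logic (ESO). Its refinements to a fixed time bound are of two kinds.

**(a) Sequential time.** When functions may be quantified, $k$ first-order variables capture time $O(n^k)$ on nondeterministic RAMs [GO04]. For relational sentences, Kopczyński and Tan [KT15] describe multitape Turing time $n^k$ with $2k+1$ variables, which leaves a gap in the exponent.

**(b) Parallel time.** Grandjean, Olive and Richard [GOR12, GO16] proved that, on $d$-dimensional pictures,
$$\mathrm{NLIN}^d_{\rm ca}=\mathrm{ESO}(\mathrm{var}\ d+1)=\mathrm{ESO}(\forall^{d+1},\mathrm{arity}\ d+1).$$
Here the logic is relational, and the left side is linear time on nondeterministic cellular automata. Bacquey, Grandjean and Olive [BGO17] later obtained a deterministic counterpart with Horn formulas.

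The sentences in (b) list a whole space-time diagram, so they pay for idle cells. A Turing machine that merely reads its picture already has a diagram of volume $n^{2d}$. Two earlier results bear on this loss.

1. Ozhigov [Ozh99] showed that a nondeterministic cellular computation of duration $T$ and diameter $S$ can be simulated in time $O((TS^d)^{1/(d+1)})$. The cost is still the volume of the bounding box.
2. Time $T$ on one $d$-dimensional tape can be simulated in *space* $(T\log T)^{d/(d+1)}$ [Lou81]. For $d=1$, Liśkiewicz and Loryś [LL90] obtain space $\sqrt T$ within nondeterministic time $T$. Combined with item 1, this gives cellular time $T^{3/4}$.

This suggests two questions. Can a sentence pay only for the cells that actually change? Does every additional variable define more languages?

### Our results

1. *Linear time.* The characterization (b) extends to automata that make $O((n/\log^4n)^{d+1})$ state changes after their first $O(n)$ steps (Theorem 2.1). Write $\mathrm{NTIME}_d$ for nondeterministic time with one head on one $d$-dimensional tape. Then, in particular,
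$$\mathrm{NTIME}_d\big(n^{d+1}/\log^{4(d+1)}n\big)\subseteq\mathrm{NLIN}^d_{\rm ca}=\mathrm{ESO}(\mathrm{var}\ d+1)\subseteq\mathrm{NTIME}_d(n^{d+1}).$$
2. *All time bounds.* Up to polylogarithmic factors, cellular time $T$, work $T^{d+1}$, one-head time $T^{d+1}$ and $\mathrm{ESO}(\mathrm{var}\ d+1)$ on a domain of size $T$ coincide (Theorem 2.2). For $d=1$, the exponent $3/4$ above thus becomes $1/2$.
3. *Hierarchies.* On pictures, $\mathrm{ESO}(\mathrm{var}\ k)\subsetneq\mathrm{ESO}(\mathrm{var}\ k+1)$ for all $k\ge2$; the separations of [GOR12] stop at $k=d$. For relational spectra, $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{k+1}$ for all $k\ge3$, which improves the result $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{2k+2}$ of [KT15].

Several ingredients are borrowed. Counting state changes goes back to Vollmar [Vol81]. Our separator lemma is a crossing-sequence argument in the spirit of [Lou81]. Recursive bisection with balanced boundaries comes from VLSI layout [BL84], and our use of stamps from off-line memory checking [BEGKN94]. The hierarchy proofs use the classical padding method, as in [Fag75].

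The three technical lemmas of Section 2 are proved in the appendices.

## 1. Preliminaries

We set $[n]=\{1,\dots,n\}$ and $\lg n=\lceil\log_2(n+1)\rceil$. The notation $\tilde O(f)$ means $O(f\lg^j f)$ for some integer $j\ge0$. In $\mathbb Z^d$, distances are taken in the maximum norm, $e_1,\dots,e_d$ are the unit vectors, and $1^d=(1,\dots,1)$.

### 1.1. Pictures and logics

A *$d$-picture of side $n$* is a map $p:[n]^d\to\Sigma$, and a *$d$-language* is a set of $d$-pictures. We identify $p$ with its coordinate structure
$$\langle[n],(Q_s)_{s\in\Sigma},<,\mathrm{succ},\min,\max\rangle,$$
where $Q_s=p^{-1}(s)$ and succ is the cyclic successor function. For $m\ge n$, the *padded picture* $p^{[m]}$ extends $p$ to $[m]^d$ by a new letter $\square$.

The logic $\mathrm{ESO}(\mathrm{var}\ k)$ consists of the sentences $\exists\mathbf R\,\varphi$, where $\mathbf R$ is a list of relation symbols and $\varphi$ is first-order with at most $k$ distinct variables. In $\mathrm{ESO}(\forall^k,\mathrm{arity}\ \ell)$, the formula $\varphi$ is prenex with prefix $\forall^k$ and the symbols of $\mathbf R$ have arity at most $\ell$.

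### 1.2. Machines under consideration

**Definition 1.1.** Let $N=\{-1,0,1\}^d$. A *$d$-automaton* $\mathcal A$ has:

- a finite set of states $\Gamma$, containing $\Sigma$ and a blank $\sharp\notin\Sigma$;
- a set $F\subseteq\Gamma$ of accepting states;
- a map $\delta:\Gamma^N\to\mathcal P(\Gamma)$ with $\delta(\sharp^N)=\{\sharp\}$.

The *view* of a cell $a$ in a configuration $c:\mathbb Z^d\to\Gamma$ is the map $c\langle a\rangle:u\mapsto c(a+u)$ on $N$. A *computation* is a sequence $c_1,\dots,c_T$ with $c_{t+1}(a)\in\delta(c_t\langle a\rangle)$ for all $a$ and all $t<T$. It is *accepting* if $c_T(1^d)\in F$. Its *time* is $T$, and its *work* is the number of pairs $(a,t)$ with $c_{t+1}(a)\ne c_t(a)$. On input $p$, the configuration $c_1$ is $p$ surrounded by blanks.

A *one-head $d$-machine* is a nondeterministic Turing machine with a single tape $\mathbb Z^d$, which initially carries the input, and a single head, initially at $1^d$.

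A device *recognizes $L$ within a bound $f(n)$* if it accepts exactly $L$, and each member of $L$ of side $n$ has an accepting computation obeying the bound.

**Fact 1.2.** *One-head time $f(n)$ can be simulated with work $O(f(n))$.*

*Proof.* The cell $1^d$ recognizes that it is the least corner of the input, marks itself and creates the head. Visited cells use states outside $\Sigma\cup\{\sharp\}$, so no second head appears. The scanned cell stores the transition chosen for the next move, and each move changes at most two cells. After acceptance, the head guesses its way back to $1^d$. ∎

The class $\mathrm{NLIN}^d_{\rm ca}$ of [GOR12] is defined by automata that are confined to $[n]^d$, read only the neighbours $0,e_1,\dots,e_d$, and are tested for acceptance at a prescribed instant, linear in $n$ and greater than $n$.

**Theorem 1.3** ([GOR12, GO16]). *A $d$-language is in $\mathrm{NLIN}^d_{\rm ca}$ iff it is definable in $\mathrm{ESO}(\mathrm{var}\ d+1)$, iff it is definable in $\mathrm{ESO}(\forall^{d+1},\mathrm{arity}\ d+1)$.*

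One head simulates a step of such an automaton by a sweep of $[n]^d$. Hence
$$\mathrm{NLIN}^d_{\rm ca}\subseteq\mathrm{NTIME}_d(n^{d+1}).\tag{1}$$

## 2. A logical characterization of work

**Theorem 2.1.** *Let $d\ge1$ and let $L$ be a $d$-language. The following are equivalent:*

1. *$L\in\mathrm{NLIN}^d_{\rm ca}$.*
2. *There are a $d$-automaton accepting exactly $L$ and an integer $K$ such that each $p\in L$ of side $n$ has an accepting computation whose work after the first $Kn$ steps is at most $K(n/\lg^4n)^{d+1}$.*
3. *$L$ is definable in $\mathrm{ESO}(\mathrm{var}\ d+1)$.*
4. *$L$ is definable in $\mathrm{ESO}(\forall^{d+1},\mathrm{arity}\ d+1)$.*

Say that a sentence $\Phi$ *defines $L$ within side $f(n)$* if two conditions hold. No padding of a picture outside $L$ satisfies $\Phi$. For each $p\in L$ of side $n$, we have $p^{[m]}\models\Phi$ for some $m\le f(n)$.

**Theorem 2.2.** *Let $d\ge1$, let $T:\mathbb N\to\mathbb N$ satisfy $T(n)\ge n$, and let $L$ be a $d$-language. The following are equivalent:*

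1. *A $d$-automaton recognizes $L$ in time $\tilde O(T)$.*
2. *A $d$-automaton recognizes $L$ with work $\tilde O(T^{d+1})$.*
3. *A one-head $d$-machine recognizes $L$ in time $\tilde O(T^{d+1})$.*
4. *A sentence of $\mathrm{ESO}(\mathrm{var}\ d+1)$, or equivalently of $\mathrm{ESO}(\forall^{d+1},\mathrm{arity}\ d+1)$, defines $L$ within side $\tilde O(T)$.*

Both theorems rest on the next proposition.

**Proposition 2.3.** *For every $d$-automaton $\mathcal A$ and every integer $K\ge1$ there is $\Phi\in\mathrm{ESO}(\mathrm{var}\ d+1)$ such that, for every picture $p$ of side at most $m$:*

*(a) if $p^{[m]}\models\Phi$, then $\mathcal A$ accepts $p$;*

*(b) if some accepting computation on $p$ has work at most $K(m/\lg^4m)^{d+1}$ after its first $Km$ steps, then $p^{[m]}\models\Phi$.*

*Proof of Theorem 2.1.* Items 1, 3 and 4 are equivalent by Theorem 1.3. For $1\Rightarrow2$, add the usual clock signal marking the prescribed instant at $1^d$, and allow acceptance at that instant only. For $2\Rightarrow3$, apply Proposition 2.3 with $m=n$. ∎

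*Proof of Theorem 2.2.* At most $(n+2t)^d$ cells can change within $t$ steps, which gives $1\Rightarrow2$. Fact 1.2 gives $3\Rightarrow2$.

For $2\Rightarrow4$, let the work be $O(T^{d+1}\lg^jT)$ and take $m=T\lg^{j+4}T$. Since $\lg m=O(\lg T)$, Proposition 2.3 applies with a large enough $K$.

Assume 4. The models of the sentence form a language $L'\in\mathrm{NLIN}^d_{\rm ca}$. One head can add a guessed number of layers to $p$, producing $p^{[m]}$, and then test membership in $L'$. By (1), this takes time $O(m^{d+1})$, which proves 3.

An automaton can add one layer per step. Each nonblank cell guesses "grow" or "start", and a cell that sees two different guesses has no transition. On "grow", each blank cell with a nonblank neighbour at an offset in $\{-1,0\}^d$ becomes $\square$, and all nonblank cells guess again. On "start", the clocked automaton for $L'$ is launched. The total time is $O(m)$, which proves 1. ∎

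We now prove Proposition 2.3. We first rewrite a computation as a sequence of events that consume and produce small tokens. We then check these events in parallel, in an order unrelated to their chronology. The automaton $\mathcal A$ is fixed from now on.

### 2.1. Tokens and runs

Let $\beta\ge3$ be an integer. A *number* is an integer $x\in[-2^{\beta-1},2^{\beta-1})$, written as the $\beta$ bits of $x+2^{\beta-1}$. An *address* is a $d$-tuple of numbers. The Morton order $\prec$ compares addresses lexicographically after interleaving the bits of their coordinates, most significant first. Its least element is $\bot$. A *block* is a cube $\beta z+[\beta]^d$ with $z\in\mathbb Z^d$.

There are four kinds of *tokens*. Below, $a$ is an address and $t,T$ are numbers.

- $\mathsf{Cell}(a,t,T,v,v')$, with $v,v'\in\Gamma^N$. We call $t$ its *clock*. The map $v$ stands for the view of $a$ at time $t$, and $v'$ for the next view, under construction.
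- $\mathsf{Block}(a,x,f)$, with $x\in[\beta]^d$ and $f:[\beta]^d\to\Gamma$. It holds a block of input with a cursor $x$, whose address is $a$.
- $\mathsf{Free}(a,T)$, which allocates cells.
- $\mathsf{Goal}$.

Multisets of tokens are rewritten by the following rules, where $h[x:=q]$ denotes $h$ with its value at $x$ replaced by $q$.

- **Allocate.** $\mathsf{Free}(a,T)\to\mathsf{Free}(a',T)+\mathsf{Cell}(a',0,T,\sharp^N,\sharp^N)$, if $a\prec a'$.
- **Wait.** $\mathsf{Free}(a,T)\to\mathsf{Free}(a,T)$.
- **Scan.** $\mathsf{Block}(a,x,f)\to\mathsf{Block}(a+u,x+u,f)$, where $u=\pm e_i$.
- **Write $q$ at $a$ with clock $t\ge1$.**
$$\sum_{u\in N}\mathsf{Cell}(a-u,t,T,v_u,v'_u)\to\sum_{u\in N}\mathsf{Cell}(a-u,t,T,v_u,v'_u[u:=q]).$$
- **Load.** This is a write with clock $0$. It also consumes a token $\mathsf{Block}(a,x,f)$ with $f(x)=q\ne\sharp$, and produces $\mathsf{Block}(a,x,f[x:=\sharp])$.
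- **Advance.** $\mathsf{Cell}(a,t,T,v,v')\to\mathsf{Cell}(a,t',T,v',v')$, where $t<t'\le T$. If $t\ge1$, we require $v'(0)\in\delta(v)$. If $t'>t+1$, we require $v'(0)\in\delta(v')$.
- **Discard.** Remove a $\mathsf{Free}$ token, an entirely blank $\mathsf{Block}$ token, or a token $\mathsf{Cell}(a,T,T,v,v')$.
- **Accept.** Remove $\mathsf{Goal}+\mathsf{Cell}(1^d,T,T,v,v')$, if $v(0)\in F$.

A rule involves at most $\Delta=2\cdot3^d+2$ tokens.

Let $T\ge1$ be a number, and let $c$ be a configuration in which the least corner of every nonblank block is an address. The multiset $\mathrm{Init}(c,T)$ consists of $\mathsf{Goal}$, $\mathsf{Free}(\bot,T)$ and, for each nonblank block $\beta z+[\beta]^d$, the token $\mathsf{Block}(\beta z+1^d,1^d,f)$ with $f(x)=c(\beta z+x)$.

**Definition 2.4.** A *run* is a sequence of rule applications, called *events*, leading from $\mathrm{Init}(c,T)$ to the empty multiset. A *link* is an occurrence of a token produced by one event and consumed by a later one. A run is *local* if its events can be given positions in $\mathbb Z^d$ so that:

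- (L1) the two ends of each link are at distance at most $2$;
- (L2) at every moment, at most $3^d+2$ of the tokens present were produced at any given position.

**Lemma 2.5.** *(a) If there is a run from $\mathrm{Init}(c,T)$, then $\mathcal A$ has an accepting computation from $c$.*

*(b) Let the cube $Y$ contain $1^d$ and all nonblank blocks of $c$. Suppose that $\mathcal A$ has an accepting computation from $c$ of work $W$, and that $3^d(W+|Y|)<2^{\beta-2}$. Then, for some $T$, there is a local run from $\mathrm{Init}(c,T)$ with $O(\beta(W+|Y|))$ events.*

### 2.2. Checking a run in parallel

A *board* is a $d$-dimensional box of *sites*, each having $\lambda=2^{d+1}+\Delta$ slots. A slot is empty or holds one *piece* $+(x,s)$ or $-(x,s)$. Here $x$ is a token and $s\ge0$ is a number, called the *stamp*. There are three moves.

- *Exchange* the contents of two slots of one site, or of two sites that differ by some $e_i$.
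- *Create* a pair $+(x,s)$, $-(x,s)$ in two empty slots of one site.
- *Fire* a rule instance $x_1+\dots+x_i\to y_1+\dots+y_j$ with a stamp $s$. This removes from one site the pieces $+(x_1,s_1),\dots,+(x_i,s_i)$ and $-(y_1,s),\dots,-(y_j,s)$, provided that $s_1,\dots,s_i<s$.

A *round* is a set of moves on pairwise disjoint sets of sites. A board *holds* $\mathrm{Init}(c,T)$ if its pieces are the $+(x,0)$ for $x\in\mathrm{Init}(c,T)$, placed arbitrarily.

**Lemma 2.6.** *There is a constant $C_0$ with the following properties. Let a board hold $\mathrm{Init}(c,T)$, and let $I$ be the number of its pieces.*

*(a) If the board can be emptied, there is a run from $\mathrm{Init}(c,T)$.*

*(b) Suppose that there is a local run with at most $2^{(d+1)J}$ events, where $J$ is an integer and $2^{(d+1)J}<2^{\beta-1}$. If the board is a cube of side $S\ge C_0\big(I^{1/d}+(J+1)^22^J\big)$, it can be emptied in at most $C_0S$ rounds.*

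A site fits in a block, and a round takes $O(\beta)$ layers of a $(d+1)$-dimensional diagram. This is the content of the last lemma.

**Lemma 2.7.** *There are a constant $C_1$ and sentences $\Phi_\mu\in\mathrm{ESO}(\mathrm{var}\ d+1)$, for $\mu=1,2,\dots$, with the following properties.*

*(a) If $p^{[m]}\models\Phi_\mu$, then for some $\beta$, some $T$ and some $c$ reachable from $p$, a board holding $\mathrm{Init}(c,T)$ can be emptied.*

*(b) Let $c$ be reached from $p$ in $t$ steps. Suppose that some cube of $S^d$ blocks consists of addresses and contains $[1-t,m+t]^d$. Suppose also that every cubic board of side $S$ holding $\mathrm{Init}(c,T)$ can be emptied in $\rho$ rounds. If $C_1\beta(S+\rho)\le\mu m$, then $p^{[m]}\models\Phi_\mu$.*

*Proof of Proposition 2.3.* By parts (a) of the three lemmas, every $\Phi_\mu$ satisfies (a).

For (b), let $m$ be large and put $\beta=(d+2)\lg m$, so that $2^\beta>m^{d+2}$. All implicit constants depend only on $\mathcal A$ and $K$. Let $c$ be the configuration after $Km$ steps, or the last one if the computation is shorter. Let $Y$ be the least cube of blocks containing $[1-Km,m+Km]^d$. The remaining work $W$ and the number $I$ of initial tokens satisfy
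$$W+|Y|=O\big((m/\lg^4m)^{d+1}\big),\qquad I=O\big((m/\beta)^d\big).$$

Lemma 2.5 gives a local run with $O((m/\lg^3m)^{d+1})$ events. In Lemma 2.6 we may therefore take $2^J=O(m/\lg^3m)$, and then
$$I^{1/d}+(J+1)^22^J=O(m/\beta).$$
So there is $S=O(m/\beta)$, large enough for a cube of $S^d$ blocks to contain $Y$, such that $\rho=O(m/\beta)$ rounds suffice. All coordinates and stamps involved are $O(m^{d+1})$, so the range conditions of the three lemmas hold. Since $\beta(S+\rho)=O(m)$, Lemma 2.7 applies with a constant $\mu$.

Only finitely many padded pictures have small side. We add to $\Phi_\mu$, by disjunction, a one-variable description of each such $p^{[m]}$ for which $\mathcal A$ accepts $p$. ∎

## 3. Hierarchy results

Let $\mathcal T_d(a)$ be the class of sets $A$ of positive integers such that the one-letter $d$-pictures with side in $A$ form a language of $\mathrm{NTIME}_d(n^a)$.

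**Lemma 3.1.** *For rationals $a>b\ge d+1$, we have $\mathcal T_d(b)\subsetneq\mathcal T_d(a)$.*

*Proof.* One head can convert a cube of side $m$ into the binary expansion of $m$, and conversely, in time $O(m^{d+1})$. For rational $\gamma\ge1$, the map $n\mapsto\lceil n^\gamma\rceil$ is injective, and it can be computed and inverted in polylogarithmic time. Hence, for $e\ge d+1$,
$$A\in\mathcal T_d(\gamma e)\iff\{\lceil n^\gamma\rceil:n\in A\}\in\mathcal T_d(e).$$

Suppose that $\mathcal T_d(a)=\mathcal T_d(b)$. Then $\mathcal T_d(\gamma a)=\mathcal T_d(\gamma b)$ for all such $\gamma$. Taking $\gamma=(a/b)^j$ for $j=0,1,\dots$ shows that every $\mathcal T_d(e)$ is included in $\mathcal T_d(b)$.

One-head $d$-machines and multitape machines simulate each other with polynomial overhead of fixed degree. So all unary languages of NP lie in a single multitape class $\mathrm{NTIME}(n^h)$. But for every integer $h\ge1$, there is a unary language in $\mathrm{NTIME}(n^{h+1})\setminus\mathrm{NTIME}(n^h)$ [Žák83]. ∎

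Together with (1) and Fact 1.2, this shows that the exponent in Theorem 2.1 cannot be raised.

**Corollary 3.2.** *For every $\varepsilon>0$, some $d$-language recognized with work $O(n^{d+1+\varepsilon})$ is not definable in $\mathrm{ESO}(\mathrm{var}\ d+1)$.*

**Theorem 3.3.** *For all $d\ge1$ and $k\ge2$, we have $\mathrm{ESO}(\mathrm{var}\ k)\subsetneq\mathrm{ESO}(\mathrm{var}\ k+1)$ on $d$-pictures, even over one letter.*

*Proof.* Over one letter the input relation is always true, so the definability of a set of sides does not depend on $d$. Choose $A\in\mathcal T_{k-1}(k+\frac12)\setminus\mathcal T_{k-1}(k)$. By Theorem 1.3 and (1) in dimension $k-1$, the set $A$ is not definable with $k$ variables.

A one-head $k$-machine that stays in the hyperplane $x_k=1$ recognizes $A$ in time $O(n^{k+1/2})$. By Fact 1.2 and Theorem 2.1 in dimension $k$, the set $A$ is definable with $k+1$ variables. ∎

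Related trade-offs between dimension and time appear in [Ozh99].

### The hierarchy of spectra

The *spectrum* of a sentence is the set of cardinalities of its finite models. Let $\mathrm{Spec}_k$ be the class of spectra of relational first-order sentences with $k$ variables. No successor function is available here, so a separate argument is needed.

**Theorem 3.4.** *$\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{k+1}$ for every $k\ge3$.*

We use four results from [KT15].

- (S1) Every member of $\mathrm{Spec}_k$ is the spectrum of a conjunction of relational sentences $\forall X_1\dots\forall X_{k-1}\mathsf QX_k\,\theta$, with $\mathsf Q\in\{\forall,\exists\}$ and $\theta$ quantifier-free.
- (S2) Every spectrum is accepted by a nondeterministic multitape machine in time $n^{O(1)}$, the input $n$ being written in binary.
- (S3) Every set accepted in this way in time $O(n)$ belongs to $\mathrm{Spec}_3$.
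- (S4) $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{2k+2}$ for $k\ge3$.

Fix $k\ge3$ and put $g(n)=n\lfloor n^{1/k}\rfloor$. The next lemma combines the sorting of arguments from [GOR12] with the packing of small coordinates into one variable, which [KT15] uses for two coordinates.

**Lemma 3.5.** *If $B\in\mathrm{Spec}_k$, then $g^{-1}(B)\in\mathrm{Spec}_{k+1}$.*

*Proof.* Let $B$ be the spectrum of a sentence $\varphi$ as in (S1). On a universe $D$ of size $n\ge2$, we describe a model of $\varphi$ on $D\times U$, where $|U|=\lfloor n^{1/k}\rfloor$. Cardinality $1$ can be added by a separate disjunct if necessary. By renaming variables, it suffices that every subformula have at most $k+1$ free variables.

*The universe.* We axiomatize a linear order on $D$, subsets $U$ and $V$ of $D$, and the graphs of $k$ maps $V\to U$ that together form a bijection $V\to U^k$. We call the values of these maps the *digits* of a *code* $w\in V$. In the same way, we axiomatize a nonsurjective injection $D\to(U^+)^k$, where $U^+$ is $U$ with one more element. These axioms use $k+1$ variables. They can be satisfied exactly when $|U|^k\le n<(|U|+1)^k$. We order $D\times U$ lexicographically.

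*Sorting the atoms.* A tuple is determined by its order type $\pi$, equalities included, and by the increasing list of its distinct entries. A relation $R$ thus amounts to a family of independent relations $R_\pi$ on increasing tuples.

Fix the order type $\omega$ of $(X_1,\dots,X_k)$, and a permutation $\sigma$ such that $\omega$ implies $X_{\sigma(1)}\le\dots\le X_{\sigma(k)}$. Under $\omega$, each equality has a fixed truth value, and each atom on $R$ becomes an atom on some $R_\pi$ with distinct variables. If this new atom has $k$ arguments, they are necessarily $X_{\sigma(1)},\dots,X_{\sigma(k)}$, in this order. Each conjunct of $\varphi$ therefore takes the form
$$\forall X_1\dots\forall X_{k-1}\ \pm\bigvee_\omega\exists X_k\,(\omega\wedge\theta_\omega),$$
where $\pm$ is an optional negation and $\theta_\omega$ is built from these sorted atoms.

*Translation.* Write $X_i=(x_i,u_i)$. A relation $R_\pi(X_1,\dots,X_j)$, with $1\le j\le k$, is represented by a relation $R'_\pi(x_1,\dots,x_j,w)$, where $w$ has digits $u_1,\dots,u_j,u_j,\dots,u_j$. Nullary symbols are kept.

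The outer quantifiers become quantifiers on $x_1,\dots,x_{k-1}$ and on a code $w_0$, whose first digits are $u_1,\dots,u_{k-1}$. The disjunct for $\omega$ becomes
$$\exists w\,\big(\eta(w_0,w)\wedge\exists x_k\,\chi(x_1,\dots,x_k,w)\big).$$
Here $\eta$ says that $w$ is a code whose digit $i$ equals digit $\sigma(i)$ of $w_0$ whenever $\sigma(i)\ne k$. The formula $\chi$ translates $\omega\wedge\theta_\omega$, reading $u_{\sigma(i)}$ as digit $i$ of $w$.

Comparisons of digits need three variables. An atom of arity $k$ becomes $R'_\pi(x_{\sigma(1)},\dots,x_{\sigma(k)},w)$, with no further quantifier. For an atom of arity $j<k$, we quantify the code $w'$ that has the required digits of $w$; this involves $j+2\le k+1$ free variables. So every subformula has at most $k+1$ free variables, and the resulting sentence has a model of size $n$ iff $\varphi$ has one of size $g(n)$. ∎

*Proof of Theorem 3.4.* Suppose that $\mathrm{Spec}_{k+1}=\mathrm{Spec}_k$. By Lemma 3.5, this class is closed under $B\mapsto g^{-1}(B)$.

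Let $A$ be any spectrum. The map $g$ is strictly increasing, can be inverted in polylogarithmic time, and satisfies $g(n)\ge n^{1+1/k}/2$. By (S2) and (S3), $g^j(A)\in\mathrm{Spec}_3\subseteq\mathrm{Spec}_k$ for some iterate $g^j$. Taking preimages $j$ times gives $A\in\mathrm{Spec}_k$. Thus $\mathrm{Spec}_k$ contains every spectrum, contrary to (S4). ∎

## Conclusion

With quantified functions, $d+1$ variables correspond to time $n^{d+1}$ on a RAM [GO04]. With relations only, they correspond to the same time on a single $d$-dimensional tape, up to a polylogarithmic factor. Equivalently, nondeterministic computations on such a tape can be parallelized with almost no loss of work.

We have not removed this factor, and we do not know whether (1) is an equality. Some planar graphs of bounded degree with $s$ vertices need layout area $\Omega(s\log s)$ [Lei84], which suggests that routing alone will not settle the question. We also leave open whether the inclusion $\mathrm{ESO}(\forall^{d+1},\mathrm{arity}\ d)\subseteq\mathrm{NLIN}^d_{\rm ca}$ of [GOR12] is strict for $d\ge2$.

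## Appendix A. Computations and runs

We prove Lemma 2.5. Loads are counted among the writes.

*Proof of (a).* There is never more than one $\mathsf{Free}$ token. So each address is allocated at most once, and all $\mathsf{Cell}$ tokens carry the same $T$. An allocated cell has one token, whose clock goes from $0$ to $T$ without decreasing. Every write at a cell of $a+N$ involves the token of $a$, and has the current clock of that token.

For $0\le s\le T$, let $c_s(b)$ be the last state written at $b$ with a clock less than $s$, or $\sharp$ if there is none. A $\mathsf{Block}$ token can be discarded only when it is blank. So each nonblank cell of $c$ is loaded exactly once, and nothing else is loaded. Thus $c_1=c$.

Consider an advance of $\mathsf{Cell}(a,t,T,v,v')$ to clock $t'$. The map $v'$ records the last states written in $a+N$. Earlier writes there have clock at most $t$, and later ones have clock at least $t'$. Hence
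$$c_s\langle a\rangle=v'\qquad\text{for }t<s\le t'.$$
The same statement for the previous advance, or the allocation if $t=0$, gives $c_t\langle a\rangle=v$. The two conditions of the rule now give $c_{s+1}(a)\in\delta(c_s\langle a\rangle)$ for $\max(t,1)\le s<t'$. So all transitions of an allocated cell are legal.

If $a$ is never allocated, nothing is written in $a+N$, and its transitions are legal because $\delta(\sharp^N)=\{\sharp\}$. Finally, the removal of $\mathsf{Goal}$ gives $c_T(1^d)\in F$. ∎

*Proof of (b).* Delete the steps in which no cell changes. This leaves an accepting computation $c=c_1,\dots,c_T$ with $T\le W+1$.

Let $Z$ be the set of cells at distance at most $1$ from $Y$ or from a cell that changes. A cell that changes has a nonblank cell in its view, and the latter lies in $Y$ or has changed before. So $Z$ is connected by steps of length $1$. It contains $1^d$, and $|Z|\le3^d(W+|Y|)$. Hence $T$ is a number, and the cells of $Z$ are addresses other than $\bot$.

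**Fact A.1.** *A walk of length $O(\beta|Z|)$ in $\mathbb Z^d$ visits the cells of $Z$ in the order $\prec$.*

Indeed, for $0\le i<\beta$, the aligned dyadic cubes of side $2^i$ are intervals of $\prec$. A traversal of a spanning tree covers $Z$ with at most $2|Z|$ points, and any $2^i$ consecutive points of it meet at most $2^d$ of these cubes. So $Z$ meets $O(|Z|/2^i+1)$ of them.

For two $\prec$-consecutive cells of $Z$, take the largest $i$ for which they lie in different cubes. Their distance is at most $\min(2^{i+1},|Z|)$. The number of pairs with a given $i$ is at most the number of cubes of side $2^i$ that meet $Z$. Each $i$ therefore contributes $O(|Z|)$ to the length, which proves the fact.

The run has four phases.

1. Allocate $Z$ along this walk, with a Wait event at each intermediate point. Then discard $\mathsf{Free}$.
2. Treat the $\mathsf{Block}$ tokens one after another. Move the cursor along a Hamiltonian path of the block, load every nonblank cell, and discard the token.
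3. For $t=1,\dots,T-1$, treat each cell $a$ with $c_{t+1}(a)\ne c_t(a)$. Advance to clock $t$ those tokens of $a+N$ whose clock is smaller, then write $c_{t+1}(a)$ at $a$.
4. Advance all tokens to clock $T$, accept, and discard the remaining tokens.

Let $c_0$ be the blank configuration. When the writes of clock less than $t$ have just been completed, the token of any cell $a$ has a clock $t_0<t$. It satisfies $v=c_{t_0}\langle a\rangle$, and $v'=c_s\langle a\rangle$ for $t_0<s\le t$. This follows by induction on $t$, and it shows that every advance is legal.

The number of events is $O(\beta|Z|+|Y|+W)$, as required. We position the events of phase 1 along the walk, those of phase 2 at the cursor, and the others at the cell concerned.

The token of a cell $a$ is touched only by events within distance $1$ of $a$. Successive events on a $\mathsf{Free}$ or $\mathsf{Block}$ token are at distance at most $1$. This gives (L1). At any moment, the noninitial tokens include at most one token per cell, one $\mathsf{Free}$ token and one $\mathsf{Block}$ token. This gives (L2). ∎

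## Appendix B. Emptying the board

We prove Lemma 2.6.

*Proof of (a).* For each stamped token, consider the number of its positive pieces minus the number of its negative pieces. Exchanges and creations preserve this difference, and it is zero at the end. We therefore have an equality of multisets of stamped tokens:
$$\text{initial}+\text{produced by firings}=\text{consumed by firings}.$$
Match the two sides. Each token consumed by a firing is then initial, or produced by a firing with a smaller stamp. So the fired instances, taken by nondecreasing stamp, form a run. ∎

For (b), add isolated dummy events so that there are exactly $M=2^{(d+1)J}$ events. Number them chronologically from $1$, and stamp each link with the number of its producer. Put $\alpha=d/(d+1)$.

**Fact B.1.** *Any set $U$ of $s$ events can be linearly ordered so that each prefix is joined to the rest of $U$ by $O(s^\alpha)$ links.*

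*Proof.* Let $r=\lceil s^{1/(d+1)}\rceil$, and tile $\mathbb Z^d$ by cubes of side $r$ with a uniformly random offset. By (L1), the ends of a link lie in different tiles with probability at most $2d/r$. For some offset, at most $2d\Delta s/r=O(s^\alpha)$ links within $U$ join different tiles.

List $U$ tile by tile, and chronologically within each tile. A cut of this list splits at most one tile. The links inside that tile that cross the cut are all present just after the last event of the prefix. By (L2), there are at most $(3^d+2)r^d=O(s^\alpha)$ of them. ∎

Let $\partial U$ consist of the links with exactly one end in $U$, together with the initial tokens consumed in $U$.

**Fact B.2.** *If $|U|=s$ is even, then $U$ splits into two halves $U_0,U_1$ with $|\partial U_i|\le\frac12|\partial U|+Cs^\alpha$, where $C$ is a constant.*

*Proof.* Give each event of $U$ a weight, the number of elements of $\partial U$ that it touches. Slide a window of $s/2$ consecutive events along the order of Fact B.1. The weights of the first and last windows add up to $|\partial U|$, and each shift changes the weight by at most $\Delta$. So some window has weight within $\Delta$ of $\frac12|\partial U|$. Take this window and its complement. Every link between them crosses one of two cuts. ∎

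We bisect recursively, starting from the set of all events. Choose $C'$ with $C'(2^{-\alpha}-\frac12)\ge C$, which is possible because $\alpha<1$. By induction, each part $U$ of size $s$ satisfies $|\partial U|\le Is/M+C's^\alpha$.

Group the bisections $d+1$ at a time. A part of *level* $j$ then has $2^{(d+1)j}$ events and, if $j>0$, it has $2^{d+1}$ children. It satisfies $|\partial U|\le h_j^d$, where
$$h_j=\Big\lceil\big(I\,2^{(d+1)(j-J)}+C'2^{dj}\big)^{1/d}\Big\rceil=O\big(I^{1/d}2^{(1+1/d)(j-J)}+2^j\big).$$
The sequence $h_j$ is nondecreasing.

**Fact B.3.** *Any rearrangement of the pieces in a cube of sites of side $S$ can be performed inside that cube in $O(S)$ rounds.*

*Proof.* Let $\mathrm{rt}(G)$ be the least number of successive matchings of a graph $G$ whose exchanges suffice to realize any permutation of its vertices. By [ACG94], a path $P_S$ on $S$ vertices has $\mathrm{rt}(P_S)\le S$, and Cartesian products satisfy $\mathrm{rt}(G\times G')\le2\,\mathrm{rt}(G)+\mathrm{rt}(G')$. Apply this to the graph $P_S^d\times P_\lambda$ of slots. A matching of slots involves each site at most $\lambda$ times, so it splits into $O(1)$ rounds. ∎

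*Proof of (b).* The *pile* of $U$ has one piece for each element of $\partial U$. The piece is positive if the token is consumed in $U$, and negative if it is produced in $U$. Put $S_0=h_0$ and $S_j=h_j+2S_{j-1}$.

We claim the following, for a part $U$ of level $j$. Suppose that the cube $[S_j]^d$ contains exactly the pile of $U$, stored in $[h_j]^d$ with at most one piece per site. Then the cube can be emptied, using only its own sites, in $\tau_j$ rounds, where $\tau_0=O(S_0)$ and $\tau_j=2\tau_{j-1}+O(S_j)$.

For $j=0$, gather the pile in one site and fire the single event of $U$, with its number as stamp. A dummy event has an empty pile and needs no move.

For $j>0$, the piles of the children together consist of the pile of $U$ and one opposite pair for each link between two children. There are at most $2^dh_{j-1}^d\le2^dh_j^d$ such links. Create the corresponding pairs in $[h_j]^d$, at most $2^d$ per site, in $O(1)$ rounds.

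The region $(h_j,S_j]^d$ consists of $2^d$ disjoint cubes of side $S_{j-1}$. By Fact B.3, we can send $2^d$ of the children's piles to the corners of these cubes, keeping the other piles in $[h_j]^d$. Empty these cubes in parallel, by induction. Then do the same with the remaining $2^d$ piles. This proves the claim.

Solving the recurrences gives
$$S_j=\sum_{i\le j}2^{j-i}h_i=O\big(I^{1/d}2^{(1+1/d)(j-J)}+(j+1)2^j\big),$$
$$\tau_J=O\Big(\sum_{j\le J}2^{J-j}S_j\Big)=O\big(I^{1/d}+(J+1)^22^J\big).$$
The terms in $I$ form geometric series, so the input incurs no logarithmic loss. This is what allows $m=n$ in Theorem 2.1.

The pile of the set of all events is the initial content of the board. For $C_0$ large enough, $S\ge S_J$. One more application of Fact B.3 brings this pile to the corner, and the claim finishes the proof. ∎

## Appendix C. Describing the board with $d+1$ variables

We prove Lemma 2.7.

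**Array programs.** Let $H=(-\mu m,\mu m]^d$. An *array program* has a finite nondeterministic control and finitely many tracks on $H$, over finite alphabets. An instruction acts on all cells at once. Each cell chooses its new content from a set determined by its neighbourhood, and the execution fails if one of these sets is empty. A cell knows whether it is $1^d$ and which of its neighbours lie outside $H$. Initially, one track carries $p$ surrounded by blanks.

For a fixed program and a fixed $\mu$, the existence of a successful execution with fewer than $\mu m$ instructions is expressible on $p^{[m]}$ in $\mathrm{ESO}(\mathrm{var}\ d+1)$. To see this, let the program idle after success. Store its control state in every cell, and require neighbouring cells to agree on it.

The diagram $H\times[\mu m]$ is a union of a constant number of translates of $[m]^{d+1}$. Quantify one $(d+1)$-ary relation for each translate and each cell content. Correctness is then a condition on all windows of side $3$. The coordinates in such a window are $x_i$, $\mathrm{succ}(x_i)$ and $\mathrm{succ}(\mathrm{succ}(x_i))$, and the predicate max determines the translate of each point. The first layer is tied to the input by the atoms $Q_s(x_1,\dots,x_d)$, with $\square$ read as $\sharp$.

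We define $\Phi_\mu$ by applying this translation to the following program, which does not depend on $\mu$.

**Stage 1: direct simulation.** Simulate $\mathcal A$ for a guessed number of steps, checking that the boundary cells of $H$ are always blank. The result is a configuration $c$ reachable from $p$.

**Stage 2: blocks.** Guess a diagonal segment from $1^d$ to $(\beta,\dots,\beta)$, with $\beta\ge3$. A marker moving along it lets the control repeat an instruction exactly $\beta$ times. A copy of any track can thus be shifted by $\pm\beta e_i$ in $O(\beta)$ instructions.

For each $i$, guess a track of bits and check three conditions. It is constant in the directions other than $i$. It agrees with its shift by $\beta e_i$ where both are defined. On the segment, it equals $1$ at $1^d$ only. These tracks delimit the blocks.

Then guess a box of whole blocks that contains $1^d$ and all nonblank cells. Its blocks are the sites of the board.

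**Representation of pieces.** Each slot has its own tracks. The numbers of a piece are written in parallel along one edge of the block. The map $f$ and the cursor of a $\mathsf{Block}$ token occupy the whole block. The remaining data range over a fixed finite set and are repeated in every cell. In $O(1)$ instructions, each block can do any of the following.

- It can make a finite choice common to its cells, by guessing and comparing neighbours.
- It can verify a regular condition on the numbers along its edge, by guessing the run of a finite automaton. Equality, $<$, $\prec$, addition and the constants $0$, $1$, $\bot$ are all regular.
- It can select exactly one of its cells, by guessing one hyperplane in each direction.
- It can verify, cell by cell, the conditions that a rule imposes on the maps $f$ and on the cursors.

So a block can create a well-formed pair, or check and perform a firing, in $O(1)$ instructions.

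**Stage 3: initial tokens.** Each site computes the number $\beta$ by $\beta$ increments, and guesses the address of its least corner. The site of $1^d$ checks that its guess is $1^d$. Using shifted copies, sites adjacent in direction $i$ check that their guesses differ by $\beta e_i$. All guesses are then correct.

Each site either verifies that it is blank, or exhibits a nonblank cell and sets up its $\mathsf{Block}$ token. The site of $1^d$ adds $\mathsf{Goal}$ and $\mathsf{Free}(\bot,T)$, for a guessed $T\ge1$. All these pieces are positive with stamp $0$, so the board holds $\mathrm{Init}(c,T)$. Stages 2 and 3 take $O(\beta)$ instructions.

**Stage 4: rounds.** Perform a guessed number of rounds. In each of them, every site either stays idle or chooses a kind of move, the slots concerned and, if needed, a partner. Creations and firings are done as above. Using shifted copies, partners check that their choices agree and exchange their slots. A round takes $O(\beta)$ instructions. At the end, check that all slots are empty.

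A successful execution empties, by legal moves, a board holding $\mathrm{Init}(c,T)$, with $c$ reachable from $p$. This proves (a).

Under the hypotheses of (b), take the given cube of blocks as the board. It contains $1^d$, has side $\beta S\ge t$, and contains every cell that is nonblank during Stage 1. The execution has $O(t+\beta+\beta\rho)=O(\beta(S+\rho))$ instructions. For a large enough $C_1$, independent of $\mu$, the inequality $C_1\beta(S+\rho)\le\mu m$ ensures that the board lies in the interior of $H$ and that fewer than $\mu m$ instructions are used. Hence $p^{[m]}\models\Phi_\mu$. ∎
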